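\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Ap}{A_{(p)}}
\newcommand{\m}{\mathfrak m}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{\textsc{A short proof of the integral basis theorem for pure number fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\large\textsc{Abstract}}
\end{center}
Let $K=\Q(\sqrt[n]{a})$ have degree $n$, and suppose that no prime $p$ dividing both $n$ and $a$ divides the exponent of $p$ in $a$. Jakhar, Khanduja and Sangwan found an explicit integral basis of $K$. Their proof rests on a formula for the discriminant of $K$ obtained from Newton polygons. We prove their theorem in full by a direct argument, which uses neither Newton polygons nor discriminants. At the difficult primes, two identities for geometric sums show both that a certain module is a ring and that this ring is integrally closed. The discriminant formula and the periodicity of the basis follow as corollaries.

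\section{\textsc{Introduction and Statement of Results}}

Pure fields $K=\Q(\sqrt[n]{a})$ are among the few number fields whose ring of integers $A_K$ can be written down in closed form. This was done for $n=3$ by Dedekind \cite{Ded} in 1900, for prime $n$ by Westlund \cite{Wes} in 1910, and for $n=4$ by Funakura \cite{Fun} in 1984. For squarefree $a$, Ga\'al and Remete \cite{GR} treated $n\le 9$ in 2017, and Remete \cite{Rem} then treated all $n$ by means of Newton polygons. In 2020, Jakhar, Khanduja and Sangwan \cite[Theorem 1.6]{JKS} gave an integral basis under the weaker hypothesis
\begin{equation}\tag{H}
\text{for every prime } p\mid n, \text{ either } p\nmid a \text{ or } p\nmid v_p(a),
\end{equation}
where $v_p$ is the $p$-adic valuation. They prove that their elements are integral by estimating binomial coefficients, and then compare the discriminant of these elements with the discriminant $d_K$ of $K$. The harder half of the work is the evaluation of $d_K$, which is quoted from \cite{Gas,JKS2}. In \cite{Gas} it is done by the method of Montes. In \cite{JKS2} it takes Ore's index theorem, a case analysis of Newton polygons in prime power degree, and relative discriminants to reach general $n$.

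The purpose of this paper is to prove the theorem of \cite{JKS} without any of these steps. We need only textbook commutative algebra, chiefly Nakayama's lemma and the fact that a one-dimensional Noetherian local domain with principal maximal ideal is integrally closed.

The idea of testing an order through its maximal ideals is classical; see Uchida \cite{Uch} and the Pohst--Zassenhaus method in \cite[\S 6.1]{Coh}. For radical extensions, the work closest in spirit to ours is that of Katz and of Kraemer. Over unramified regular local rings, Katz \cite{Kat1} normalizes a $p$-th root extension by adjoining the analogue of the element $e_1$ below and examining the primes over $p$, and in \cite{Kat2} he studies conductors for $p^s$-th roots. Kraemer avoids Newton polygons in odd prime degree \cite{Kr1}, using Dedekind's criterion and matrix computations, and in prime power degree \cite{Kr2}, in a long paper that determines the $p$-radical. We have not compared the details of \cite{Kat2,Kr2} with ours, and we claim no novelty for the general strategy. The elements $e_k$ are also not new, being rescaled forms of those in \cite{JKS,Rem}. Our contribution is the short verification based on identities \eqref{one} and \eqref{two}, which gives integrality and maximality together, for all degrees at once.

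Throughout, $n\ge2$, the integer $a$ is $n$-th power free and satisfies (H), and $K=\Q(\theta)$, where $\theta$ has minimal polynomial $x^n-a$. For a prime $p$, let $\Zp$ be the ring of rational numbers with denominator prime to $p$, and let $\Ap$ be its integral closure in $K$. For $0\le m\le n-1$ put
\[
C_m=\prod_{q\mid a}q^{\lfloor m v_q(a)/n\rfloor},
\]
the product being over primes. Then $\theta^m/C_m$ lies in $A_K$, because its $n$-th power is an integer.

Suppose that $p\mid n$ and $p\nmid a$. We put
\[
s_p=v_p(n),\qquad r_p=v_p(a^{p-1}-1)-1,\qquad d_p=\min\{r_p,s_p\}.
\]
Here $0\le r_p<\infty$, since $a=a^p$ would make $x^n-a$ reducible. Let $k_{p,m}$ be the largest integer $k$ with $0\le k\le d_p$ and $m\ge n-n/p^k$, and let $j_{p,m}=m-n+n/p^{k_{p,m}}$.

By (H), every prime is covered by exactly one of the following two lemmas, which are proved in Section 2. As usual, $\gcd(n,0)=n$.

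\begin{lemma}\label{L1}
If the prime $p$ does not divide $\gcd(n,v_p(a))$, then the elements $\theta^m/C_m$, $0\le m\le n-1$, form a $\Zp$-basis of $\Ap$.
\end{lemma}

\begin{lemma}\label{L2}
Let $p$ be a prime with $p\mid n$ and $p\nmid a$. For $0\le k\le d_p$ put
\[
t_k=\frac{\theta^{n/p^k}}{a^{p^{s_p-k}}},\qquad e_k=\frac1{p^k}\sum_{i=0}^{p^k-1}t_k^{\,i}.
\]
Then the elements $\theta^{j_{p,m}}e_{k_{p,m}}$, $0\le m\le n-1$, form a $\Zp$-basis of $\Ap$.
\end{lemma}

We now recall the construction of \cite{JKS}, indexing it by the primes themselves. Let $S$ be the set of primes $p\mid n$ with $p^2\mid a^{p-1}-1$, and let
\[
D_m=\prod_{p\in S}p^{k_{p,m}}.
\]
For a prime $p\mid D_m$, write $s,k,j$ for $s_p,k_{p,m},j_{p,m}$. Take any integer $b$ with $ab\equiv1\pmod{p^{k+1}}$. Let $a'=b^{p^{s-k-1}}$ if $k<s$, and $a'=b$ if $k=s$. Take any integer $w$ with $wC_m(a')^{p^k-1}\equiv1\pmod{p^k}$, and put
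\[
\delta_{p,m}=wC_m\theta^{j}\sum_{i=0}^{p^k-2}\bigl(a'\theta^{n/p^k}\bigr)^i,\qquad z_{p,m}=D_m/p^{k}.
\]
If $D_m=1$, put $\beta_m=0$. Otherwise take any integers $u_{p,m}$ with $\sum_{p\mid D_m}u_{p,m}z_{p,m}=1$, and put $\beta_m=\sum_{p\mid D_m}u_{p,m}z_{p,m}\delta_{p,m}$. Thus $\beta_m$ lies in $C_m\Z[\theta]$ and involves only powers $\theta^i$ with $i<m$.

\begin{theorem}[{\cite[Theorem 1.6]{JKS}}]\label{main}
For all choices made above, the elements
\[
\gamma_m=\frac{\theta^m+\beta_m}{C_mD_m},\qquad 0\le m\le n-1,
\]
form an integral basis of $K$. Here $\gamma_0=1$, and if $S=\emptyset$, then $\gamma_m=\theta^m/C_m$ for every $m$.
\end{theorem}

The discriminant formula of \cite{Gas,JKS2} now becomes a consequence of the theorem. For completeness we also deduce the periodicity theorem of \cite{JKS,Rem}.

\begin{corollary}\label{disc}
Put $\nu_p=\sum_{k=1}^{d_p}n/p^k$ for $p\in S$. Then
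\[
d_K=(-1)^{(n-1)(n-2)/2}\operatorname{sgn}(a^{n-1})\;n^n\prod_{p\in S}p^{-2\nu_p}\prod_{q\mid a}q^{\,n-\gcd(n,v_q(a))}.
\]
\end{corollary}

\begin{corollary}\label{per}
Let $\theta,\tilde\theta$ have minimal polynomials $x^n-a$, $x^n-\tilde a$, where $a,\tilde a$ are squarefree and congruent modulo $n\prod_{p\mid n}p$. For $f\in\Q[x]$ of degree less than $n$, the number $f(\theta)$ is an algebraic integer if and only if $f(\tilde\theta)$ is.
\end{corollary}

The following example shows the mechanism of the proof.

\begin{example}\upshape
Let $\theta^4=41$ and $p=2$, so that $r_2=s_2=2$. Put $\tau=\theta/41$ and $c=(\tau^4-1)/8\in\Z_{(2)}$. Then $e_1=(1+\tau^2)/2$ and $e_2=(1+\tau+\tau^2+\tau^3)/4$ satisfy
\[
e_1^2=e_1+2c,\qquad e_1e_2=e_2+c(1+\tau),\qquad e_2^2=e_2+c(1+\tau+e_1).
\]
So $1,e_1,e_2$ span a ring over $\Z_{(2)}[\theta]$. Its quotient by the ideal $(2,\tau-1)$ is generated by squares, and hence has no nonzero nilpotents. This ideal is principal, since $(\tau-1)e_2=2c$ and $c$ is a unit. The ring is therefore integrally closed. The resulting integral basis of $K$ is $\{1,\theta,(\theta^2+1)/2,(\theta^3+\theta^2+\theta+1)/4\}$.
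\end{example}

\section{Proof of Lemmas \ref{L1} and \ref{L2}.}

Fix a prime $p$ and put $R=\Zp[\theta]$. We use the standard test for maximality in the following form.

\medskip
\noindent\textbf{Lemma 2.A.} {\it Let $B$ be a ring with $R\subseteq B\subseteq K$ which is finitely generated as a $\Zp$-module. Let $\pi\in B$ and $I=pB+\pi B$. Suppose that
\begin{itemize}
\item[(i)] some power of $\pi$ lies in $pB$;
\item[(ii)] the ring $B/I$ is generated by $p$-th powers;
\item[(iii)] there is $e\in B$ with $e\pi\in pB$ and $(1-e)p\in\pi B$.
\end{itemize}
Then $B=\Ap$.}

\begin{proof}
The ring $B$ is a one-dimensional Noetherian domain, integral over $\Zp$, with fraction field $K$. So it suffices to show that $B_\m$ is integrally closed for each maximal ideal $\m$. Now $\m$ contains $p$, and so by (i) it contains $I$. By (ii), the endomorphism $x\mapsto x^p$ of the finite ring $B/I$ is surjective, hence injective. Thus $B/I$ has no nonzero nilpotents, and is a product of fields. It follows that $\m B_\m=IB_\m$. One of $e$ and $1-e$ is a unit of $B_\m$, so by (iii) this ideal is generated by $p$ or by $\pi$. Having a principal maximal ideal, $B_\m$ is integrally closed \cite[Proposition 9.2]{AM}.
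\end{proof}

In checking (ii), note that an element $x$ with $x^N=1$ and $p\nmid N$ is a $p$-th power.

\begin{proof}[Proof of Lemma \ref{L1}]
Put $h=v_p(a)$ and $g=\gcd(n,h)$. For $i,j\in\Z$, call $p^i\theta^j$ a monomial of weight $ni+hj$; the weight is the valuation of its $n$-th power. Let $B$ be the $\Zp$-span of the monomials of weight $\ge0$. It is a ring containing $R$. Since $\theta^n/p^h$ is a unit of $\Zp$, the monomials with $0\le j<n$ suffice to span $B$. Such a monomial has weight $\ge0$ exactly when $i\ge-\lfloor hj/n\rfloor=-v_p(C_j)$. So the elements $\theta^m/C_m$ form a basis of $B$.

We apply Lemma 2.A. The weights are exactly the multiples of $g$; let $\pi$ be a monomial of weight $g$. Then $\pi^n/p$ has weight $n(g-1)\ge0$, which gives (i). Every monomial of positive weight lies in $\pi B$. In particular $p\in\pi B$, which gives (iii) with $e=0$. Moreover $B/I$ is spanned by the monomials of weight $0$, which are the integral powers of $\xi=\theta^{n/g}/p^{h/g}$. As $\xi^g=a/p^h$, we have $\xi^{g(p-1)}\equiv1\pmod I$. Since $p\nmid g$, this gives (ii). Hence $B=\Ap$.
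\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
We drop the subscript $p$ from $r_p,s_p,d_p$. Put $n'=n/p^s$ and $\tau=\theta^{n'}/a$. Then $t_k=\tau^{p^{s-k}}\in R$, so that $t_{k-1}=t_k^{\,p}$ and $t_0=a^{1-p^s}$. The quotient $(a^{p^s-1}-1)/(a^{p-1}-1)$ is a sum of $1+p+\dots+p^{s-1}$ powers of $a^{p-1}$, and so is congruent to $1$ modulo $p$. Hence $v_p(t_0-1)=r+1$; in particular no $t_k$ equals $1$. Thus $c_k=(t_0-1)/p^{k+1}$ lies in $\Zp$ for $0\le k\le d$, and is a unit if $k=r$. Note that $e_0=1$. We shall apply Lemma 2.A to
\[
B=Re_0+Re_1+\dots+Re_d,\qquad \pi=\tau-1.
\]

\smallskip
\noindent\emph{Two identities.} Summing the geometric series that defines $e_k$ gives the first:
\begin{equation}\label{one}
(t_k-1)e_k=pc_k\qquad(0\le k\le d).
\end{equation}
Write $\Phi(x)=1+x+\dots+x^{p-1}=p+(x-1)\Psi(x)$, where $\Psi\in\Z[x]$ and $\Psi(1)=\Phi'(1)=\binom p2$. For $1\le k\le d$ we have $t_{k-1}-1=(t_k-1)\Phi(t_k)$ and $c_{k-1}=pc_k$. Comparing \eqref{one} for $k$ and $k-1$, we get
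\begin{equation}\label{step}
pe_k=\Phi(t_k)e_{k-1}=pe_{k-1}+(t_k-1)\Psi(t_k)e_{k-1}.
\end{equation}
Define $\mu_k\in B$ by $\mu_0=0$ and $\mu_k=\Phi(t_k)\mu_{k-1}+\Psi(t_k)e_{k-1}$. By induction, \eqref{step} gives the second identity:
\begin{equation}\label{two}
p(e_k-1)=(t_k-1)\mu_k\qquad(0\le k\le d).
\end{equation}

\smallskip
\noindent\emph{$B$ is a ring.} Let $k\le l\le d$. Multiplying \eqref{two} by $e_l/p=c_l/(t_l-1)$, we obtain
\begin{equation}\label{prod}
e_ke_l=e_l+c_l\,\frac{t_k-1}{t_l-1}\,\mu_k .
\end{equation}
The fraction lies in $R$, because $t_k$ is a power of $t_l$. So $e_ke_l\in B$, and $B$ is a ring. It contains $R$ and is a finitely generated $\Zp$-module.

\smallskip
\noindent\emph{$B$ equals $\Ap$.} Condition (i) holds because $\pi^{p^s}\equiv t_0-1\equiv0\pmod{pB}$.

For (ii) we work in $B/I$, which is generated by $\theta,e_1,\dots,e_d$. There $\theta^{n'}=a$, so $\theta^{n'(p-1)}=1$ and $\theta$ is a $p$-th power. Also $t_k=1$ there, so $\mu_k=\binom p2e_{k-1}$ for $k\ge1$, and \eqref{prod} with $l=k$ becomes
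\[
e_k^2\equiv e_k+\tbinom p2c_ke_{k-1}\pmod I .
\]
If $p$ is odd, then $e_k\equiv e_k^2$, and so $e_k\equiv e_k^{\,p}$. If $p=2$, then $e_k\equiv e_k^2-c_ke_{k-1}$, which by induction lies in the subring of squares. This proves (ii).

For (iii), suppose first that $d=r$. Then $c_d$ is a unit and $t_d-1\in\pi R$, so \eqref{one} gives $p\in\pi B$, and we take $e=0$. Otherwise $d=s$ and $t_d-1=\pi$. Then \eqref{one} and \eqref{two} with $k=d$ give (iii) with $e=e_d$. Hence $B=\Ap$.

\smallskip
\noindent\emph{The basis.} Put $f_k=\Phi(t_{k+1})$ for $k<d$, and $f_d=t_d-1$. Written out in powers of $\theta$, these are polynomials over $\Zp$ with unit leading coefficients, of degrees $n/p^k-n/p^{k+1}$ and $n/p^d$ respectively. The $n$ elements in the statement of the lemma are therefore the $\theta^je_k$ with $0\le k\le d$ and $0\le j<\deg f_k$. Let $M$ be their $\Zp$-span. By \eqref{step} and \eqref{one} we have $f_ke_k\in pB$, so division with remainder by $f_k$ gives $Re_k\subseteq M+pB$. Thus $B=M+pB$, and $B=M$ by Nakayama's lemma. Since $B$ has rank $n$, these $n$ generators form a basis.
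\end{proof}

\section{Proof of Theorem \ref{main} and Corollaries \ref{disc}, \ref{per}.}

\begin{proof}[Proof of Theorem \ref{main}]
Since $A_K=\bigcap_p\Ap$ and $\Z=\bigcap_p\Zp$, it suffices to show that the $\gamma_m$ form a $\Zp$-basis of $\Ap$ for every prime $p$. Fix $p$, and let $\omega_0,\dots,\omega_{n-1}$ be the basis given by Lemma \ref{L1} or Lemma \ref{L2}. In the first case $p\nmid D_m$. In the second case $p\nmid C_m$ and $v_p(D_m)=k_{p,m}$. So in both cases $\omega_m$, like $\gamma_m$, is a polynomial in $\theta$ of degree $m$ whose leading coefficient has valuation $-v_p(C_mD_m)$. The rational matrix expressing the $\gamma_m$ in terms of the $\omega_m$ is thus triangular, with units of $\Zp$ on the diagonal. It remains to show that its entries lie in $\Zp$, that is, that $\gamma_m\in\Ap$.

If $p\nmid D_m$, this holds because $\theta^m/C_m$ and $\beta_m/C_m$ lie in $A_K$. Suppose that $p\mid D_m$, and let $s,k,j,a',w$ be as in the definition of $\delta_{p,m}$. We compute in $R=\Zp[\theta]$ modulo $p^kR$. For $q\ne p$ we have $z_{q,m}\equiv0$, so $u_{p,m}z_{p,m}\equiv1$ and $\beta_m\equiv\delta_{p,m}$. Since $k\le r_p$, we have $a^p\equiv a$. Hence $a'\equiv a^{-1}\equiv a^{-p^{s-k}}$, and so $a'\theta^{n/p^k}\equiv t_k$. Finally, the choice of $w$ gives $\theta^m\equiv wC_m\theta^j(a'\theta^{n/p^k})^{p^k-1}$. Therefore
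\[
\theta^m+\beta_m\equiv wC_m\theta^j\sum_{i=0}^{p^k-1}t_k^{\,i}=p^k\,wC_m\,\omega_m\pmod{p^kR}.
\]
So $(\theta^m+\beta_m)/p^k\in\Ap$. As $C_mD_m/p^k$ is a unit of $\Zp$, we get $\gamma_m\in\Ap$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{disc}]
The discriminant of $x^n-a$ is $(-1)^{(n-1)(n-2)/2}n^na^{n-1}$. By Theorem \ref{main}, $d_K$ is this number divided by $\prod_m(C_mD_m)^2$. For $p\in S$ and $1\le k\le d_p$, exactly $n/p^k$ values of $m$ have $k_{p,m}\ge k$. Hence $\prod_mD_m=\prod_{p\in S}p^{\nu_p}$. Now let $q\mid a$, $h=v_q(a)$ and $1\le m\le n-1$. Then $v_q(C_mC_{n-m})$ equals $h$ if $n\mid hm$, and $h-1$ otherwise. The second case occurs for $n-\gcd(n,h)$ values of $m$, so this number is the exponent of $q$ in $a^{n-1}/\prod_mC_m^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{per}]
Both $a$ and $\tilde a$ satisfy (H), and all the $C_m$ equal $1$. For $p\mid n$ we have $a\equiv\tilde a\pmod{p^{v_p(n)+1}}$. So the two fields have the same set $S$ and the same numbers $d_p$, and any choice of the integers $b,w,u_{p,m}$ for $a$ is also valid for $\tilde a$. Theorem \ref{main} therefore gives integral bases consisting of the values of the same $n$ polynomials at $\theta$ and at $\tilde\theta$. Each of $f(\theta)$, $f(\tilde\theta)$ is integral exactly when $f$ lies in the $\Z$-span of these polynomials.
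\end{proof}

\end{document}
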